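# Almost Hermitian manifolds with skew Nijenhuis tensor: from Nagy's identity to double quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy computed the covariant derivative of a totally skew-symmetric Nijenhuis tensor $N$ in terms of $dT$, where $T$ is the characteristic torsion. In particular, $N$ is parallel if $dT=0$, or more generally if $dT=\langle F\wedge F\rangle$ for a curvature form $F$ of type $(1,1)$. We strengthen this conclusion to a classification. If $N$ is nondegenerate and not of one of two explicit algebraic types, the manifold is locally a double quotient $L\backslash G/H$ of a Lie group with a bi-invariant pseudo-metric. The torsion is not assumed parallel. We also show, with no exceptional types, that closed torsion and nondegenerate $N$ force a steady generalized Ricci soliton in every dimension.

## 1. Introduction

Manifolds are smooth and connected. An almost Hermitian manifold $(M^{2m},g,J)$ is of class $\mathcal G_1$ if $g(N(\cdot,\cdot),\cdot)$ is a 3-form. Equivalently, it has a Hermitian connection $D$ whose torsion $T$ is a 3-form, and then $D$ is unique [FI]. Put $\psi=T^{3,0}$. The Nijenhuis form is a nonzero constant multiple of $\operatorname{Re}\psi$. We call $N$ *nondegenerate* if $N(X,\cdot)\ne0$ for all $X\neq0$.

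The main theorem of [N1] is the identity
$$D_X\psi=-\tfrac12(X\lrcorner\, dT)^{3,0}.\tag{1}$$
Hence $DN=0$ exactly when $dT$ has type $(2,2)$. The identity controls one component of $T$. Our aim is to determine the whole geometry.

### Previous results

The classifications I know of concern flat connections, or torsion that is parallel, possibly after a conformal change.

- Complete strict nearly Kähler manifolds are, up to finite cover, products of homogeneous spaces, 6-manifolds and twistor spaces [N1, N2]. Recent preprints on the LeBrun–Salamon conjecture [OAI, HLW] make the twistor factors homogeneous.
- In dimension greater than four, the class $W_1+W_4$ is locally conformally nearly Kähler [I].
- Parallel skew torsion with irreducible holonomy is treated in [CS]. Moroianu and Schwahn [MS] classify $\mathcal G_1$ structures whose torsion is both closed and parallel.

For closed torsion that need not be parallel, Fino and Saavedra [FS] show that non-integrable 6-manifolds have vanishing Bismut Ricci form. They are therefore steady generalized Ricci solitons (see also [KS]). Fino and Saavedra also define a constrained Bismut–Ricci flow and prove that it is stationary on compact non-integrable 6-manifolds. They leave open whether it can be non-stationary in higher dimensions under their ellipticity condition (OE), which forces $N$ to be nondegenerate.

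### New results

A *gauge field* consists of:

- a bundle $\mathcal K\to M$ of Lie algebras with a nondegenerate invariant symmetric form $\langle\,,\rangle$, of any signature;
- a connection $\nabla$ preserving the bracket and the form;
- a form $F\in\Omega^2(M,\mathcal K)$ with $d^\nabla F=0$ and $R^\nabla=\operatorname{ad}F$.

The standard example is the curvature of a principal connection. We consider the heterotic Bianchi identity
$$dT=\langle F\wedge F\rangle.\tag{B}$$
The case $\mathcal K=0$ is closed torsion.

**Definition.** *Double quotient data* consist of:

- a real Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric form $(\,,)$;
- an isotropic subalgebra $\mathfrak h$ and a splitting $\mathfrak h^\perp=\mathfrak h\oplus V$, where $V$ is positive definite and is a faithful $\mathfrak h$-submodule;
- a subalgebra $\mathfrak l$ with $\mathfrak g=\mathfrak l\oplus\mathfrak h^\perp$.

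Section 3 equips the local quotient $L\backslash G/H$ with a Riemannian metric and a connection with skew torsion. An $\mathfrak h$-invariant orthogonal complex structure on $V$ makes it an *almost Hermitian double quotient*.

**Theorem A.** *Let $(M,g,J)$ be of class $\mathcal G_1$ and satisfy (B) with $F$ of type $(1,1)$. Suppose that $N$ is nondegenerate at one point. Then at least one of the following holds.*

1. *$M$ is locally isomorphic to an almost Hermitian double quotient, with $\mathfrak l$ isotropic if $\mathcal K=0$. If $g$ is complete, the universal cover of $M$ is globally $L\backslash G/H$.*
2. *In some unitary coframe, $\psi=c\,\varepsilon^1\wedge\varepsilon^2\wedge\varepsilon^3+\psi'$, where $c\ne0$ and $\psi'$ does not involve $\varepsilon^1,\varepsilon^2,\varepsilon^3$.*
3. *In some unitary coframe and for some $k\geq1$, $\psi=\zeta\wedge\sum_{j=1}^k\varepsilon^{2j-1}\wedge\varepsilon^{2j}+\psi'$, where $\zeta\neq0$ and $\psi'$ do not involve $\varepsilon^1,\dots,\varepsilon^{2k}$.*

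*In particular, case 1 holds if, at one point, $N(X,\cdot)$ has real rank greater than $4$ for all $X\ne0$.*

*Conversely, every almost Hermitian double quotient is of class $\mathcal G_1$ and satisfies (B) with $F$ of type $(1,1)$. It has $dT=0$ if $\mathfrak l$ is isotropic.*

Under the rank condition, then, $g$ and $J$ are real analytic and locally determined by finitely many constants. The three cases mirror Nagy's three classes of nearly Kähler manifolds, with double quotients in place of homogeneous spaces. Section 7 gives compact examples with non-parallel torsion and shows that the rank condition is needed.

Theorem A follows from a result that does not involve $J$. For $\kappa\in\mathcal K_x$ define $F_\kappa\in\mathfrak{so}(T_xM)$ by $g(F_\kappa v,w)=\langle\kappa,F(v,w)\rangle$. The *extended holonomy algebra* is generated by the holonomy algebra of $D$ and all parallel translates of the $F_\kappa$.

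For a Euclidean space $V$ and $Q\in\operatorname{Hom}(V,\mathfrak{so}(V))$, put
$$(\operatorname{alt}Q)(u,v,w)=g(Q_uv,w)+g(Q_vw,u)+g(Q_wu,v).$$
For $\mathfrak h\subset\mathfrak{so}(V)$, let $\mathcal P(\mathfrak h)$ be the kernel of $\operatorname{alt}$ on $\operatorname{Hom}(V,\mathfrak h)$, and let $V\wedge\mathfrak h$ be its image.

**Theorem B.** *Let $D$ be a metric connection with skew torsion satisfying (B) on a simply connected Riemannian manifold $M$. Let $\mathfrak h$ be the extended holonomy algebra, and suppose $\mathcal P(\mathfrak h)=0$. Then $(M,g,D)$, with its $H$-structure, is locally a double quotient, with $\mathfrak l$ isotropic if $\mathcal K=0$. If $g$ is complete, then $M=L\backslash G/H$ globally.*

By Leistner's theorem, recalled in Section 2, $\mathcal P(\mathfrak h)=0$ whenever no nonzero ideal of $\mathfrak h$ is a Riemannian holonomy algebra. So Theorem B is an analogue of the Cleyton–Swann theorem that assumes neither parallel torsion nor irreducibility.

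The last theorem also covers cases 2 and 3. Let $R$ be the curvature of $D$, and set
$$\operatorname{Ric}^D(X,Y)=\sum_i g(R(X,e_i)e_i,Y),\qquad \rho(X,Y)=\tfrac12\sum_i g(R(X,Y)e_i,Je_i),$$
$$T^2(X,Y)=\sum_{i,j}T(X,e_i,e_j)\,T(Y,e_i,e_j).$$

**Theorem C.** *Let $(M,g,J)$ be of class $\mathcal G_1$, with $dT=0$ and $N$ nondegenerate. There are canonical vector fields $Z,Z'$ with $\operatorname{Ric}^D=DZ^\flat$ and $\rho=DZ'^\flat$. The field $Z'$ is Killing, and $(g,T)$ is a steady generalized Ricci soliton:*
$$\operatorname{Ric}^g-\tfrac14T^2=\tfrac12\mathcal L_Zg,\qquad d^*T=Z\lrcorner\, T-dZ^\flat .$$
*If $M$ is compact, the constrained Bismut–Ricci flow of [FS] starting at $g$ is stationary.*

This settles the question from [FS] in all dimensions.

**Sources of ideas.** The double quotients are geometric versions of gauged Wess–Zumino–Witten models, heterotic cosets [J] and dressing cosets [KŠ]. I do not claim that construction as new. The new point is that these are the only possibilities. The proof borrows the idea of chiral currents from the physics of these models, and uses Ševera's Courant algebroid viewpoint.

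## 2. The Bianchi identity and the algebra of $N$

We use $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $T(X,Y,Z)=g(T(X,Y),Z)$. The symbol $\mathfrak S$ denotes the cyclic sum over $X,Y,Z$. The first lemma is [N1, Lemma 3.1]. We include the proof to fix signs.

**Lemma 1.** *For a metric connection with skew torsion,*
$$\operatorname{alt}R(U,\cdot)=D_UT+\tfrac12\,U\lrcorner\, dT.\tag{2}$$

*Proof.* Write $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. Consider the 4-forms $S=\sum e^i\wedge D_{e_i}T$ and $\sigma=\mathfrak S\,g(T(X,Y),T(Z,U))$. Then $dT=S+2\sigma$, and the first Bianchi identity reads
$$\mathfrak S R(X,Y,Z,U)=(S+\sigma)(X,Y,Z,U)+(D_UT)(X,Y,Z).$$
Wedging the two 2-form slots of $R$ gives the 4-form
$$\hat R(X,Y,Z,U)=\mathfrak SR(X,Y,Z,U)-\mathfrak SR(U,X,Y,Z).$$
Projecting the Bianchi identity to $\Lambda^4$ gives $\frac12\hat R=S+\sigma-\frac14S$. Therefore
$$\mathfrak SR(U,X,Y,Z)=(D_UT)(X,Y,Z)-(\tfrac12S+\sigma)(X,Y,Z,U),$$
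which is (2). ∎

Since $V\wedge\mathfrak u(m)$ has no $(3,0)$-part, (1) is the $(3,0)$-part of (2). We shall use all of (2). The next lemma shows that it nearly determines $R$ when $N$ is parallel and nondegenerate.

We need **Leistner's theorem** [L]: *a subalgebra $\mathfrak h\subset\mathfrak{so}(n)$ spanned by the values of elements of $\mathcal P(\mathfrak h)$ is the holonomy algebra of a Riemannian manifold.*

**Lemma 2.** *Let $\psi$ be a nondegenerate $(3,0)$-form on a Hermitian space $V$, and let $\mathfrak h\subset\mathfrak u(V)$ be a subalgebra annihilating $\psi$.*

*(a) Every $Q\in\mathcal P(\mathfrak h)$ satisfies $\operatorname{tr}Q:=\sum_iQ_{e_i}e_i=0$, and $\sum_ig(Q_ve_i,Je_i)=0$ for all $v$.*

*(b) If $\mathcal P(\mathfrak h)\ne0$, then $\psi$ is as in case 2 or 3 of Theorem A.*

*Proof.* (a) Put $\nu=\operatorname{Re}\psi$. Since each $Q_{e_i}$ annihilates $\nu$,
$$\nu(\operatorname{tr}Q,x,y)+\sum_i\nu(e_i,Q_{e_i}x,y)+\sum_i\nu(e_i,x,Q_{e_i}y)=0 .$$
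The equation $\operatorname{alt}Q=0$ gives $g(Q_{e_i}x,e_j)-g(Q_{e_j}x,e_i)=g(Q_xe_i,e_j)$. So the first sum equals
$$\tfrac12\sum_{i,j}g(Q_xe_i,e_j)\,\nu(e_i,e_j,y).$$
This vanishes, because $Q_x$ has type $(1,1)$ and $y\lrcorner\,\nu$ has type $(2,0)+(0,2)$. The second sum vanishes in the same way. Nondegeneracy gives $\operatorname{tr}Q=0$. The other assertion follows from
$$0=\sum_i(\operatorname{alt}Q)(v,e_i,Je_i)=\sum_ig(Q_ve_i,Je_i)+2g(J\operatorname{tr}Q,v).$$

(b) Let $\mathfrak h'\neq 0$ be the span of the values of elements of $\mathcal P(\mathfrak h)$. It is an ideal, since $\mathcal P(\mathfrak h)$ is an $\mathfrak h$-module, and $\mathcal P(\mathfrak h')=\mathcal P(\mathfrak h)$. By the theorems of Leistner and de Rham, $\mathfrak h'$ has a nonzero ideal $\mathfrak h_1$ that acts as an irreducible Riemannian holonomy algebra on a subspace $V_1$, and trivially on $V_1^\perp$.

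If $R_1$ is an algebraic curvature tensor with values in $\mathfrak h_1$, then $R_1(v,\cdot)\in\mathcal P(\mathfrak h)$ for all $v$. So $R_1$ is Ricci-flat by (a). This excludes the holonomy algebras of irreducible symmetric spaces, including $\mathfrak{so}(k)$, $\mathfrak u(k)$ and $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$. The space $V_1=\mathfrak h_1V$ is $J$-invariant, which excludes $\mathfrak g_2$ and $\mathfrak{spin}(7)$. By Berger's classification, $\mathfrak h_1$ is $\mathfrak{su}(k)$ with $k\ge3$, or $\mathfrak{sp}(k)$ with $k\ge1$.

Decompose $\psi$ according to its degree in $V_1$. By nondegeneracy, some component of positive degree is nonzero. The only $\mathfrak h_1$-invariant $(p,0)$-forms on $V_1$ with $1\le p\le3$ are the multiples of the volume form for $\mathfrak{su}(3)$ and of the symplectic form for $\mathfrak{sp}(k)$. These give cases 2 and 3. ∎

## 3. The double quotients

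Fix double quotient data. Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $L,H$ be subgroups with Lie algebras $\mathfrak l,\mathfrak h$. Put $\mathfrak l_x=\operatorname{Ad}_{x^{-1}}\mathfrak l$.

On the open set $G^\circ\ni e$ where $\mathfrak g=\mathfrak l_x\oplus\mathfrak h^\perp$, the left action of $L$ and the right action of $H$ are jointly locally free. Let $M$ be a local orbit space. Decompose the Maurer–Cartan form as
$$x^{-1}dx=\operatorname{Ad}_{x^{-1}}\alpha+\gamma+\theta,$$
where $\alpha,\gamma,\theta$ take values in $\mathfrak l,\mathfrak h,V$ respectively.

The forms $\gamma,\theta$ are $L$-basic and $H$-equivariant, and $\ker\theta$ is the tangent space of the orbits. Thus $\theta$ is the solder form of an $H$-structure on $M$, with metric $g=(\theta,\theta)$, and $\gamma$ is a connection $D'$ on this structure. The form $-\alpha$ is $H$-basic and defines a principal $L$-connection over $M$. Let $F$ be its curvature.

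The pairing between $\mathfrak l_x$ and $\mathfrak h$ is nondegenerate. So for $s\in\mathfrak g$ there is a unique $a_x(s)\in\mathfrak h$ with $s-a_x(s)\perp\mathfrak l_x$. For $v,w,z\in V$ define
$$A_z=\operatorname{ad}a_x(z)|_V,\qquad \tau(v,w,z)=-([v,w],z),\qquad D=D'+A .$$

**Proposition 3.** *The connection $D$ preserves the $H$-structure and has skew torsion $T=\tau+\operatorname{alt}A$. Moreover $dT=(F\wedge F)$, and the components of $F$ are 2-forms lying in $\mathfrak h\subset\Lambda^2V$.*

*Proof.* The form $\beta=\gamma+\theta$ is the gauge transform of $-\alpha$ by $x$. Hence
$$\Phi:=\operatorname{Ad}_{x^{-1}}F=d\beta+\tfrac12[\beta,\beta]=\big(d\gamma+\tfrac12[\gamma,\gamma]\big)+\big(d\theta+[\gamma,\theta]\big)+\tfrac12[\theta,\theta].$$
The first two terms on the right take values in $\mathfrak h$ and $V$. Pairing with $a\in\mathfrak h$ gives $(\Phi(v,w),a)=([a,v],w)$. Since $\Phi$ takes values in $\mathfrak l_x$, it follows that
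$$(\Phi(v,w),s)=([a_x(s),v],w)\qquad(s\in\mathfrak g).$$
This proves the last assertion. Taking $s=z\in V$ shows that the torsion $T'$ of $D'$ satisfies
$$g(T'(v,w),z)=\tau(v,w,z)+g(A_zv,w).\tag{3}$$
Hence $D$ has torsion $\tau+\operatorname{alt}A$.

Evaluate the Chern–Simons form of $\beta$ on three vectors, indicated by subscripts. Its value is
$$\sum_{\rm cyc}(\beta_1,\Phi_{23})-(\beta_1,[\beta_2,\beta_3]).$$
The first term is $\operatorname{alt}A+\sum_{\rm cyc}(\gamma_1,[\theta_2,\theta_3])$. Since $[\mathfrak h,\mathfrak h]\perp\mathfrak h\oplus V$, we also have
$$(\beta_1,[\beta_2,\beta_3])=-\tau+\sum_{\rm cyc}(\gamma_1,[\theta_2,\theta_3]).$$
So the Chern–Simons form is the pullback of $T$, and $dT=(F\wedge F)$. ∎

Dividing $\mathfrak l$ by the radical of the restricted form gives a gauge field in our sense. If $J$ is an $\mathfrak h$-invariant orthogonal complex structure on $V$, then $DJ=0$ and $F$ has type $(1,1)$. This proves the converse part of Theorem A.

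## 4. Proof of Theorem B

Let $V=\mathbb R^n$, where $n=\dim M$, and let $r=\dim\mathfrak h$. Let $P_0$ be a holonomy bundle of $D$, consisting of orthonormal frames. Let $H\subset SO(V)$ be the connected Lie subgroup with Lie algebra $\mathfrak h$, and put $P=P_0\cdot H$. This is a connected principal $H$-bundle. We regard tensors as equivariant functions on $P$. Then $R(v,w)$ and $F_\kappa$ take values in $\mathfrak h$.

Let $\theta$ be the solder form and put $\theta^v=g(\theta,v)$. Let $Y_v$ be the standard horizontal fields of $D$. Write $a^*$ for the vertical field associated with an element of $\mathfrak h$, or with an $\mathfrak h$-valued function. For constant $a,v,w$, the structure equations give
$$[a^*,Y_v]=Y_{av},\qquad [Y_w,Y_v]=-Y_{T(w,v)}-R(w,v)^*,$$
$$d\theta(Y_w,Y_v)=T(w,v),\qquad d\theta(a^*,Y_v)=-av.$$

### Step 1. A function on $P$ killed by all $Y_w$ and all $F_\kappa^*$ is constant

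Such a function $f$ is constant on each holonomy bundle $P_0h$. So $f(uh)=\varphi(h)$ for $u\in P_0$, where $\varphi$ is smooth on $H$ and invariant under left translation by the holonomy group.

Put $b=F_\kappa(u)$. The vector $F_\kappa^*$ at $uh$ is tangent to the curve $u\exp(tb)h$. Hence $\varphi$ is killed by the right-invariant field of $b$. These elements $b$ and the holonomy algebra generate $\mathfrak h$, so $\varphi$ is constant.

### Step 2. Two identities

Write
$$T=\tau+\operatorname{alt}A,\qquad \tau\perp V\wedge\mathfrak h,\qquad A:P\to\operatorname{Hom}(V,\mathfrak h).$$
Since $\mathcal P(\mathfrak h)=0$, the function $A$ is unique, smooth and equivariant.

By (B), $\frac12w\lrcorner\, dT=\operatorname{alt}(v\mapsto F_{F(w,v)})$. Take the component of (2) in $V\wedge\mathfrak h$ and use the injectivity of $\operatorname{alt}$. This gives
$$R(w,v)=(D_wA)_v+F_{F(w,v)}.\tag{4}$$

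Couple $D$ to $\nabla$. The equation $d^\nabla F=0$ says $\mathfrak S\big((D_XF)(Y,Z)+F(T(X,Y),Z)\big)=0$. Paired with $\kappa$, it becomes
$$\operatorname{alt}\big(v\mapsto(D_vF)_\kappa\big)+F_\kappa\cdot T=0,\tag{5}$$
where the dot is the action of $\mathfrak{so}(V)$ on tensors. The element $F_\kappa\in\mathfrak h$ preserves $V\wedge\mathfrak h$ and its orthogonal complement. So the same argument gives
$$(D_vF)_\kappa+[F_\kappa,A_v]=A_{F_\kappa v}.\tag{6}$$

### Step 3. A Lie algebra of sections

Pull back $T$ and the gauge field to $P$, and put $E=TP\oplus\mathcal K\oplus T^*P$. Let $\pi:E\to TP$ be the projection. Define
$$(X+\kappa+\xi,\;Y+\lambda+\eta)=\tfrac12\big(\xi(Y)+\eta(X)\big)+\langle\kappa,\lambda\rangle,$$
$$\begin{aligned}[X+\kappa+\xi,\;Y+\lambda+\eta]={}&[X,Y]+\nabla_X\lambda-\nabla_Y\kappa-[\kappa,\lambda]-F(X,Y)\\&+\mathcal L_X\eta-Y\lrcorner\, d\xi+T(X,Y,\cdot)\\&+2\langle\nabla\kappa,\lambda\rangle+2\langle X\lrcorner\, F,\lambda\rangle-2\langle Y\lrcorner\, F,\kappa\rangle .\end{aligned}$$
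Because (B) holds, this is the standard transitive Courant algebroid [CSX, GF]. That is, for sections $s,t,e$ and functions $f$:

- **(C1)** $[s,[t,e]]=[[s,t],e]+[t,[s,e]]$ and $\pi[s,t]=[\pi s,\pi t]$.
- **(C2)** $[s,ft]=f[s,t]+(\pi(s)f)\,t$.
- **(C3)** $\pi(s)(t,e)=([s,t],e)+(t,[s,e])$.
- **(C4)** $[s,t]+[t,s]=2\,d(s,t)$.

Let $C\subset E$ be spanned by
$$y_w=Y_w-\theta^w\quad(w\in V),\qquad y_\kappa=\kappa+F_\kappa^*\quad(\kappa\in\mathcal K).$$
The subbundle $C$ is nondegenerate, and $W=C^\perp$ has rank $n+2r$. Define
$$\mathfrak g=\{s\in\Gamma(W):[s,\Gamma(C)]\subset\Gamma(C)\}.$$
For $s\in\Gamma(W)$ and $y\in\Gamma(C)$, (C4) gives $[s,y]=-[y,s]$. By (C2), membership in $\mathfrak g$ can be tested on sections spanning $C$.

Let $s,t\in\mathfrak g$. By (C3), $\pi(y)(s,t)=0$ for all $y\in\Gamma(C)$. So **$(s,t)$ is constant**, by Step 1. Also $([s,t],y)=-(t,[s,y])=0$, so $[s,t]\in\Gamma(W)$, and (C1) gives $[s,t]\in\mathfrak g$. By (C1), (C3) and (C4), $\mathfrak g$ is a Lie algebra with an invariant symmetric form.

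### Step 4. Elements of $\mathfrak g$

For $v\in V$ put
$$X_v=Y_v+A_v^*,\qquad s_v=X_v+\theta^v .$$
In this step $\kappa$ denotes a local section pulled back from $M$.

For $a\in\mathfrak h$, the operator $[a^*,\cdot\,]$ is the Lie derivative, since $T$ and $F$ are pulled back from $M$. Equivariance gives
$$[a^*,y_w]=y_{aw},\qquad[a^*,y_\kappa]=0,\qquad[a^*,s_v]=s_{av}.\tag{7}$$
Clearly $a^*$ and $s_v$ are sections of $W$. So $a^*\in\mathfrak g$. We now show that $s_v\in\mathfrak g$.

*The bracket $[y_w,s_v]$.* Its vector part is
$$-Y_{T(w,v)+A_vw}+\big((D_wA)_v-R(w,v)\big)^*,$$
and its $\mathcal K$-part is $-F(w,v)$. Its 1-form part is
$$Y_w\lrcorner\, d\theta^v+X_v\lrcorner\, d\theta^w+T(w,v,\theta(\cdot)).$$
On $a^*$ this form takes the value $g(aw,v)+g(av,w)=0$. On $Y_z$ it takes the value
$$T(w,z,v)+T(v,z,w)-g(A_vz,w)+T(w,v,z)=g\big(T(w,v)+A_vw,\,z\big).$$
Using (4), we obtain
$$[y_w,s_v]=-y_{T(w,v)+A_vw}-y_{F(w,v)}\in\Gamma(C).$$

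*The bracket $[y_\kappa,s_v]$.* From the definition,
$$[\kappa,s_v]=-\nabla_v\kappa-2\theta^{F_\kappa v}.$$
From (C2), (C4) and (7),
$$[F_\kappa^*,s_v]=s_{F_\kappa v}-(X_vF_\kappa)^*.$$
Equivariance and (6) give
$$X_vF_\kappa=(D_vF)_\kappa+F_{\nabla_v\kappa}-[A_v,F_\kappa]=F_{\nabla_v\kappa}+A_{F_\kappa v}.$$
Adding the two brackets yields
$$[y_\kappa,s_v]=y_{F_\kappa v}-y_{\nabla_v\kappa}\in\Gamma(C).$$
Thus $s_v\in\mathfrak g$.

### Step 5. The double quotient data

By (7) and invariance of the form,
$$(s_v,s_w)=g(v,w),\qquad(s_v,a^*)=(a^*,b^*)=0,\qquad([s_v,s_w],a^*)=g(av,w).$$
The functionals $a\mapsto g(av,w)$ span the dual of $\mathfrak h$. So, given a basis $a_j$ of $\mathfrak h$, there are linear combinations $\xi_j$ of the $[s_v,s_w]$ with $(\xi_i,a_j^*)=\delta_{ij}$.

The $n+2r$ sections $s_{e_i},a_j^*,\xi_j$ have a constant invertible Gram matrix, so they form a frame of $W$. Every element of $\mathfrak g$ has constant pairings with this frame, and hence constant coefficients. Therefore $\dim\mathfrak g=n+2r$, and evaluation $\mathfrak g\to W_u$ is an isometry for each $u\in P$.

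Identify $a$ with $a^*$ and $v$ with $s_v$. Then $\mathfrak h$ is an isotropic subalgebra, $\mathfrak h^\perp=\mathfrak h\oplus V$, and $\mathfrak h$ acts on $V$ by the given representation.

The homomorphism $\pi$ maps $\mathfrak h\oplus V$ isomorphically onto $T_uP$. So the isotropy algebra $\mathfrak l$ of $u$ is complementary to $\mathfrak h^\perp$. If $\mathcal K=0$, elements of $\mathfrak l$ evaluate at $u$ into $T_u^*P$, so $\mathfrak l$ is isotropic.

### Step 6. Identification with the double quotient

Integrate $\pi$ to a local right action of $G$. The map $x\mapsto ux$ identifies $L\backslash G$ locally with $P$.

The fields $a^*$ and $X_v$ are the fundamental fields and the standard horizontal fields of the connection $D-A$. Hence the solder form and the connection $D'$ of Section 3 correspond to $\theta$ and $D-A$. In particular, the metrics and $H$-structures agree.

The torsion of $D-A$ is given by (3), with the $\tau$ and $A$ of Step 2. If the two tensors called $\tau$ agree, then by (3) so do the two tensors called $A$, and hence so do the connections $D$. It remains to prove
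$$([s_v,s_w],s_z)=-\tau(v,w,z).$$

Put $\hat v=Y_v+\theta^v$. Sections of the form $\hat v+B^*$, with $B:P\to\mathfrak h$ any function, have constant pairings. So $c(s,t,e)=([s,t],e)$ is totally skew on such sections, by (C3) and (C4). There are three kinds of terms.

- The structure equations give $c(\hat v,\hat w,\hat z)=-T(v,w,z)$. The vector and 1-form parts of the bracket each contribute half of this.
- We have $[a^*,\hat v]=\widehat{av}$, and $c$ is tensorial in its last slot. So $c(\hat v,\hat w,B^*)=g(Bv,w)$.
- Terms with two vertical arguments vanish, since the bracket of vertical fields is vertical.

Thus $c(s_v,s_w,s_z)=(-T+\operatorname{alt}A)(v,w,z)=-\tau(v,w,z)$, as required.

### Step 7. The complete case

Geodesics of the metric connection $D-A$ have constant speed. If $g$ is complete, they therefore exist for all time, and the fields $X_v$ are complete. The fields $a^*$ are also complete. By Step 5, these fields generate the finite-dimensional Lie algebra $\pi(\mathfrak g)$.

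Palais's theorem [P] says that a finite-dimensional Lie algebra of vector fields generated by complete fields integrates to a global action. So the simply connected group $G$ acts on $P$. Its orbits are open and $P$ is connected, so $P=L\backslash G$, where $L$ is the stabilizer of $u$. The fibres of $P\to M$ are the orbits of the connected subgroup of $G$ with Lie algebra $\mathfrak h$. Calling this subgroup $H$, we get $M=L\backslash G/H$. ∎

## 5. Proof of Theorem A

Pass to the universal cover. Since $F$ has type $(1,1)$, $dT$ has type $(2,2)$. By (1), $D\psi=0$, so $\psi$ has the same algebraic type at every point.

Each $F_\kappa$ and $(D_vF)_\kappa$ lies in $\mathfrak u(m)$. The $(3,0)$-part of (5) therefore gives $F_\kappa\cdot\psi=0$. So the extended holonomy algebra $\mathfrak h$ lies in $\mathfrak u(m)$ and annihilates $\psi$.

If $\mathcal P(\mathfrak h)=0$, Theorem B applies. The tensor $J$ is constant on $P$, so we are in case 1. Otherwise Lemma 2(b) gives case 2 or 3.

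In cases 2 and 3, let $X$ be the real vector with $\varepsilon^j(X)=\delta_{j1}$. Then $X\lrcorner\,\psi$ is a nonzero decomposable $(2,0)$-form, so $N(X,\cdot)$ has real rank $4$. This proves the rank criterion. The converse was proved in Section 3. ∎

**Remark.** The three alternatives also hold if (B) is replaced by $DT=0$, and so for all strict nearly Kähler manifolds. This case is essentially known, but it fits the same proof.

Let $\mathfrak h$ be the holonomy algebra. By Lemma 2 we may assume $\mathcal P(\mathfrak h)=0$. Since $dT=2\sigma$ is parallel, (2) shows that $R$ is parallel. It is a symmetric operator on $\Lambda^2$, with image $\mathfrak h$ by the Ambrose–Singer theorem. So
$$\langle R(X,Y),R(Z,U)\rangle=R(X,Y,Z,U)$$
defines a nondegenerate invariant form on $\mathfrak h$. With $F=R$ we have $F_\kappa=\kappa$ and $\langle F\wedge F\rangle=2\sigma=dT$. Theorem B now applies.

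## 6. Proof of Theorem C

By (1), $\psi$ is parallel. Let $\mathfrak s\subset\mathfrak u(m)$ be its stabilizer algebra. By Lemma 2(a), there are unique linear maps $z,z':\Lambda^3V\to V$ that vanish on $(V\wedge\mathfrak s)^\perp$ and satisfy
$$z(\operatorname{alt}Q)=\operatorname{tr}Q,\qquad g\big(z'(\operatorname{alt}Q),v\big)=\tfrac12\sum_ig(Q_ve_i,Je_i)$$
for all $Q\in\operatorname{Hom}(V,\mathfrak s)$. These maps are canonically determined by $(g,J,\psi)$, so they define $D$-parallel bundle maps on $M$.

Put $Z=z(T)$ and $Z'=z'(T)$. Applying $z$ and $z'$ to (2), with $dT=0$, gives
$$\operatorname{Ric}^D(X,Y)=g(D_XZ,Y),\qquad\rho(X,Y)=g(D_XZ',Y).$$
Since $D=\nabla^g+\frac12T$, we have the standard formulas
$$\operatorname{Ric}^D=\operatorname{Ric}^g-\tfrac14T^2-\tfrac12d^*T,\qquad DZ^\flat=\tfrac12\big(\mathcal L_Zg+dZ^\flat-Z\lrcorner\, T\big).$$
Comparing symmetric and skew parts gives the soliton equations. Since $\rho$ is skew, the second formula applied to $Z'$ shows that $Z'$ is Killing.

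Now let $M$ be compact, with fundamental form $\omega$. For fixed $J$, the condition of being of class $\mathcal G_1$ with closed torsion is linear in $\omega$. Let $\mathscr V_J$ be its space of solutions among real $(1,1)$-forms. The flow of [FS] is
$$\partial_t\omega_t=-\mathbb P_J\big(\rho_{\omega_t}^{1,1}\big),$$
where $\mathbb P_J$ is the $L^2$-projection onto $\mathscr V_J$ for the initial metric.

**Claim: every $\beta\in\mathscr V_J$ is $D$-parallel.**

Write the metric of $\omega+t\beta$ as $g_t=g((1+tS)\cdot,\cdot)$, and put $\nu=\operatorname{Re}\psi$. Since $N$ is skew for $g_t$,
$$\nu(SX,Y,U)=\nu(X,SY,U)=\nu(X,Y,SU).\tag{8}$$
Any two endomorphisms $S,S'$ satisfying (8) commute, because $\nu$ is nondegenerate and
$$\nu(SS'X,Y,U)=\nu(X,SY,S'U)=\nu(S'SX,Y,U).$$
So the symmetric $J$-linear solutions of (8) form a commutative algebra. It is spanned by finitely many minimal orthogonal projections $p_i$. Parallel transport permutes these projections, so they are locally parallel.

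Write $S=\sum f_ip_i$ locally. By (8) for the $p_i$, the tensor $N$ is a sum of nonzero parallel tensors $N_i$ supported on their images. Hence
$$|N|^2_{g_t}=\sum_i\frac{|N_i|_g^2}{1+tf_i}.$$
By (1) applied to $g_t$, the left side is constant on $M$ for every small $t$. The poles of this rational function of $t$ are therefore independent of the point. The numerators are positive, so no poles cancel. Thus each $f_i$ takes only finitely many values, and is locally constant. This proves the claim.

Regard $\beta$ as a skew endomorphism. By the claim,
$$\sum_{i,j}\rho(e_i,e_j)\beta(e_i,e_j)=-\sum_ig\big(D_{e_i}(\beta Z'),e_i\big)=-\operatorname{div}_g(\beta Z').$$
The last equality holds because skew torsion does not change the divergence. Integration gives $\mathbb P_J(\rho^{1,1})=0$.

The claim also shows that $\mathscr V_J$ is finite-dimensional. So the flow is a smooth ordinary differential equation starting at a zero of its vector field, and it is stationary. ∎

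## 7. Examples and limits

**Compact examples with closed, non-parallel torsion.** Let $K$ be a compact, simply connected, simple Lie group of rank at least two. Let $B$ be an invariant inner product on $\mathfrak k$. Take
$$\mathfrak g=\mathfrak k^3\oplus\mathfrak k^2\oplus\mathfrak k,\qquad (\,,)=B^{\oplus3}\oplus\tfrac32B^{\oplus2}\oplus(-3B),$$
$$\mathfrak h=\{(a,a,a;\,0,0;\,a)\},\qquad\mathfrak l=\{(0,0,0;\,a,a;\,a)\},$$
$$V=\{x\in\mathfrak k^3:x_1+x_2+x_3=0\}\oplus\mathfrak k^2 .$$
Both subalgebras are isotropic, $G^\circ=G=K^6$, and $L\times H$ acts freely. The quotient is compact and has $dT=0$.

Each summand of $V$ has the form $\mathfrak k\otimes\mathbb R^2$. Let $J$ be rotation by a right angle in both planes. On each summand, $\tau$ is a multiple of the Cartan form tensored with a cubic on the plane. The cubics are $x_1^3+x_2^3+x_3^3$ and $y_1^3+y_2^3$, and both have nonzero $(3,0)$-part.

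So $\psi$ is a direct sum of two nonzero multiples of the Cartan form of $\mathfrak k^{\mathbb C}$. Nonzero adjoint orbits of $\mathfrak k^{\mathbb C}$ have complex dimension at least four. Hence $N(X,\cdot)$ has real rank at least $8$ for all $X\neq0$.

By Section 3, the $D$-horizontal distribution on $L\backslash G$ lifts to the right-invariant distribution $\mathfrak l^\perp$. Here $\mathfrak l^\perp$ generates $\mathfrak g$, so $D$ is not flat. Since $\mathcal P(\mathfrak h)=0$ by Lemma 2, equation (2) gives $DT\ne0$. These structures satisfy the rank condition of Theorem A and lie outside the parallel-torsion classifications.

**The rank condition is needed.** Let $K/H$ be an almost effective normal homogeneous space. It is the double quotient given by $\mathfrak g=\mathfrak k\oplus\mathfrak h$ with form $B\oplus(-B)$, the diagonal copy of $\mathfrak h$, and $\mathfrak l=0\oplus\mathfrak h$. In particular, the nearly Kähler $\mathbb{CP}^3$ satisfies (B) with $F$ of type $(1,1)$.

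Take a closed anti-self-dual 2-form on a ball in $S^4$. Its pullback $f$ under the twistor fibration has type $(1,1)$ on an open set $U\subset\mathbb{CP}^3$. On $U\times\mathbb R$, choose a connection form $\eta$ with $d\eta=f$. Use the metric $g+\eta^2$ and the torsion $T+\eta\wedge f$. The resulting connection preserves $\eta$. It acts on horizontal lifts by $D$ in horizontal directions and by $f$ in the vertical direction, so it also preserves the horizontal $J$.

Now take the product with $\mathbb R^2\times SU(2)$, with its bi-invariant metric and flat left-invariant connection. Extend $J$ by sending the parallel frame $\eta^\sharp,\partial_1,\partial_2$ to a left-invariant orthonormal frame of $SU(2)$. The result is a $\mathcal G_1$ structure with nondegenerate $N$. It satisfies (B) with the $(1,1)$ gauge field $F\oplus f$.

The splitting of $N$ and the mixed component of the torsion recover $\pm f$, up to an automorphism of $\mathbb{CP}^3$. Since $f$ ranges over an infinite-dimensional space, no local classification by finitely many constants is possible without the rank condition.

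**What is not proved.** Some hypothesis on $dT$ is necessary, since the class $\mathcal G_1$ and the tensor $N$ are conformally invariant. I do not know whether (B) can be weakened in Theorem A to the condition that $dT$ has type $(2,2)$. I also do not classify the manifolds in cases 2 and 3, although Theorem C applies to them when $dT=0$.
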